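\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\EE}{\mathbb E}

\title{On the Ryser--Brualdi--Stein and Aharoni--Berger problems in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How large a rainbow matching is guaranteed by $n$ matchings of size $n$ in an $r$-uniform hypergraph, and how large must $n$ matchings be to guarantee a rainbow matching of size $n$? These questions go back to Aharoni, Charbit and Howard. For large $n$, the first answer was known to lie between about $2n/(r+1)$ and $n-o(n)$, and the second between $n+o(n)$ and about $(r+1)n/2$. We determine both up to an absolute constant factor: they are $\Theta(n/r)$ and $\Theta(rn)$. We prove that matchings of size $(r+1)n/3+o(n)$ always suffice, whereas matchings of size $(1/8-o_r(1))rn$ do not. We also show that the asymptotic Aharoni--Berger theorem for graphs fails in every uniformity $r\geq 3$.
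\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} is a hypergraph whose edges have $r$ vertices each, where we allow repeated edges. It is \emph{$r$-partite} if its vertex set can be split into $r$ parts so that every edge meets every part. Given a family of matchings, which we regard as colour classes, a \emph{rainbow matching} is a set of pairwise disjoint edges of distinct colours. Let $g(r,n)$ be the largest integer such that any $n$ matchings of size $n$ in an $r$-partite $r$-graph have a rainbow matching of size $g(r,n)$. Let $h(r,n)$ be the smallest integer such that any $n$ matchings of size $h(r,n)$ in an $r$-partite $r$-graph have a rainbow matching of size $n$. We write $g'(r,n)$ and $h'(r,n)$ for the same parameters in arbitrary $r$-graphs, so that $g'\leq g$ and $h\leq h'$.

Generalising the Ryser--Brualdi--Stein conjecture on Latin squares, Aharoni and Berger~\cite{AB} conjectured that $g(2,n)\geq n-1$. For graphs the asymptotic picture is complete. By results of Woolbright~\cite{W}, of Pokrovskiy~\cite{P} and of Munh\'a Correia, Pokrovskiy and Sudakov~\cite{MPS}, all four parameters are $n+o(n)$ when $r=2$. Aharoni, Charbit and Howard~\cite{ACH} studied the corresponding problem in higher uniformities.

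\begin{problem}[see \cite{ACH,BFKY}]\label{prob}
How do $g(r,n)$, $g'(r,n)$, $h(r,n)$ and $h'(r,n)$ grow for $r\geq3$ and large $n$? In particular, are they still $n+o(n)$?
\end{problem}

A greedy choice gives $g'(r,n)\geq n/r$ and $h'(r,n)\leq rn$. It was shown in~\cite{ACH} that $g(3,n)\geq n/2-O(1)$, and Aharoni, Berger, Chudnovsky and Zerbib~\cite{ABCZ} obtained the same bound for $g'(3,n)$. To our knowledge, the best general estimates are those of Bowtell, Freschi, Kronenberg and Yan~\cite{BFKY}, who proved for $r\geq 3$ that
\begin{align*}
\frac{2n}{r+1}-O_r(1)&\leq g'(r,n)\leq g(r,n)\leq n-\Omega_r(n^{1-1/r}),\\
n+\Omega_r(n^{1-1/r})&\leq h(r,n)\leq h'(r,n)\leq \frac{r+1}{2}\,n+o(n).
\end{align*}
In both lines the two sides differ by a factor of order $r$.

We improve all four of these bounds. Our first result finds rainbow matchings.

\begin{theorem}\label{thm:main}
For all $r\geq2$ and $\delta>0$ there is $n_0$ with the following property. If $n\geq n_0$, then any $n$ matchings of size at least $\big(\frac{r+1}{3}+\delta\big)n$ in an $r$-graph have a rainbow matching of size $n$.
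\end{theorem}

Applying Theorem~\ref{thm:main} to a subfamily of the matchings gives $g'(r,n)\geq 3n/(r+1)-o(n)$. For $3$-graphs this raises the bound from about $n/2$ to about $3n/4$, and for $r=2$ it recovers the asymptotic results quoted above. Our second result shows that the linear dependence on $r$ cannot be avoided.

\begin{theorem}\label{thm:constr}
\mbox{}
\begin{enumerate}
\item[(i)] For all $r\geq3$ and all $n$ we have $g(r,n)\leq \frac{33}{34}n+1$.
\item[(ii)] Let $\delta>0$, let $r$ be large in terms of $\delta$, and let $n$ be large in terms of $r$ and $\delta$. Then
\[
g(r,n)\leq \frac{(12+\delta)n}{r}\qquad\text{and}\qquad h(r,n)\geq\frac{rn}{8+\delta}.
\]
\end{enumerate}
\end{theorem}

If $g(r,s)<n\leq s$, then $h(r,n)>s$. Hence (i) also gives $h(r,n)\geq\frac{34}{33}n-O(1)$, and the answer to the second question of Problem~\ref{prob} is negative for all four parameters and every $r\geq3$. The two theorems answer the first question up to an absolute constant factor: for all $r\geq 2$ and $n\geq n_0(r)$,
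\[
g(r,n),\ g'(r,n)=\Theta(n/r)\qquad\text{and}\qquad h(r,n),\ h'(r,n)=\Theta(rn).
\]
We do not determine the leading constants for $r\geq 3$.

The proof of Theorem~\ref{thm:main} bears some resemblance to an argument in the work of Clemens, Ehrenm\"uller and Pokrovskiy~\cite{CEP} on Grinblat's problem. They fix a short switching for each of many colours and use double counting to find a place which is popular among these colours. There they combine edges of different colours, distinguishing whether the edges concentrate on a common vertex or spread out. We apply a loosely similar distinction to all edges of many monochromatic switchings at once. It cuts every edge into popular blocks, from which we assemble one large rainbow switching. The monochromatic switchings come from the analysis of local search for set packing~\cite{CGM,C,FY}, and the last few colours are added by the sampling trick of~\cite{MPS}. The construction for Theorem~\ref{thm:constr}(ii) is modelled on the reductions from constraint satisfaction to set packing of Hazan, Safra and Schwartz~\cite{HSS} and of Lee, Svensson and Thiery~\cite{LST}.

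Sections~\ref{sec:main} and~\ref{sec:constr} contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:constr}. Logarithms are natural unless a base is shown.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Most of this section is devoted to a lemma which turns many monochromatic switchings into a rainbow one. We begin with notation and two known results.

For a set $X$ of edges, $V(X)$ denotes the union of these edges. If $M$ is a matching, then $M(X)$ is the set of edges of $M$ that meet $V(X)$. Edges of different colours count as different even if they have the same vertices.

\begin{definition}
A \emph{switching} with respect to a matching $M$ is a matching $X$ with $|M(X)|<|X|$.
\end{definition}

Thus all our switchings are augmenting: $(M\setminus M(X))\cup X$ is a matching larger than $M$. The following lemma is the combinatorial content of the local search bounds of Cygan, Grandoni and Mastrolilli~\cite{CGM}, Cygan~\cite{C}, and F\"urer and Yu~\cite{FY}. The appendix contains a proof of the form stated here.

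\begin{lemma}\label{lem:local}
For all $r\geq2$ and $\varepsilon>0$ there is $C$ such that the following holds for $n\geq2$. If $M$ and $P$ are matchings in an $r$-graph with $|M|\leq n$ and $|P|\geq\frac{r+1}{3}|M|+\varepsilon n$, then $P$ contains a switching with respect to $M$ of size at most $C\log n$.
\end{lemma}

A hypergraph is \emph{linear} if any two of its edges share at most one vertex.

\begin{theorem}[Molloy and Reed \cite{MR}]\label{thm:MR}
The edges of a linear $k$-graph with maximum degree at most $\Delta$, where $\Delta\geq2$, can be partitioned into $\Delta+O_k(\Delta^{1-1/k}\log^4\Delta)$ matchings.
\end{theorem}

We can now state the central lemma.

\begin{lemma}\label{lem:main}
Let $r\geq2$ and $\gamma>0$, let $n$ be sufficiently large, and put $L=\lceil\log^2n\rceil$. Let $M$ be a matching of size at most $n$ in an $r$-graph, and consider $N$ further matchings of distinct colours, where $\gamma n\leq N\leq n$. Suppose that each of them contains $\lceil n/L^2\rceil$ pairwise disjoint switchings with respect to $M$, each of size at most $L$. Then there is a rainbow switching with respect to $M$ in these $N$ colours.
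\end{lemma}

\begin{proof}
Implicit constants depend only on $r$ and $\gamma$. Set
\[
p=\frac1{L^4N},\qquad D=L^{3(r+1)},\qquad \eta=L^{-5(r+1)},\qquad K=\frac{L^{10}}{\eta}.
\]
Delete all coloured edges outside the given switchings. Every colour then has at most $2n/L\leq N$ edges, and these cover at most $n$ vertices.

We first reduce the number of vertices. Keep $V(M)$ fixed, and map every other vertex independently to a uniformly random element of a new set of size $n$. The map fails to be injective on the vertex set of a given switching with probability at most $(rL)^2/n=o(1)$. A given new vertex receives at least $L$ of the vertices covered by a given colour with probability at most $1/L!=o(n^{-2})$. Hence we can fix a map for which the latter never happens and which is injective on at least half of the switchings. We replace these switchings by their images and discard the others. An edge and its image meet the same edges of $M$, and edges with disjoint images are disjoint. So it suffices to find a rainbow switching among the images.

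We now have a family $\cX$ of switchings which partition a set $E$ of coloured edges, such that
\begin{enumerate}
\item[(A1)] there are at most $(r+1)n$ vertices;
\item[(A2)] every colour has at most $N$ edges, and at most $L$ of them contain any given vertex;
\item[(A3)] $|\cX|\geq nN/(2L^2)$, and every $X\in\cX$ has size at most $L$, so $|E|\leq L|\cX|$.
\end{enumerate}

For a nonempty vertex set $\alpha$, let $d(\alpha)$ be the number of edges of $E$ containing $\alpha$. For every $e\in E$ choose a partition $\pi(e)$ of $e$ into nonempty sets which maximises
\[
\prod_{\alpha\in\pi(e)}\frac{d(\alpha)}{KN}.
\]
Let $\pi^+(e)$ consist of the members of $\pi(e)$ and the colour of $e$. We call the members of $\pi^+(e)$ the \emph{blocks} of $e$, so that $e$ has between $2$ and $r+1$ blocks.

Blocks will be supplied by \emph{carriers}. Every $X\in\cX$ is a carrier, and it carries the members of $\pi(e)$ for all $e\in X$. These are at most $rL$ pairwise disjoint sets. In addition, for every colour we create $N$ dummy carriers, each of which carries only that colour. Let $b(\alpha)$ be the number of carriers of a block $\alpha$. Thus $b(\alpha)=N$ if $\alpha$ is a colour, and otherwise $b(\alpha)$ is the number of $e\in E$ with $\alpha\in\pi(e)$.

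The first claim says that the blocks of a typical edge are popular, but seldom occur together.

\begin{claim}\label{cl:blocks}
There is $E'\subseteq E$ with $|E\setminus E'|=O(|\cX|/L)$ such that every block $\alpha$ of an edge in $E'$ satisfies $b(\alpha)\geq N/L^{O(1)}$, and the following holds. Let $e\in E'$ and $\varnothing\neq\sigma\subseteq\pi^+(e)$, and let $m(\sigma)$ be the number of $f\in E'$ with $\sigma\subseteq\pi^+(f)$. Then
\begin{equation}\label{eq:blocks}
\frac{p\,m(\sigma)}{\prod_{\alpha\in\sigma}\big(p\,b(\alpha)\big)}\leq
\begin{cases}1&\text{if }|\sigma|=1,\\ \eta&\text{if }|\sigma|\geq2.\end{cases}
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:blocks}]
Let $E'$ consist of the edges $e$ such that $d(\{v\})\geq N/L^3$ for all $v\in e$ and $b(\alpha)\geq d(\alpha)/L^3$ for all $\alpha\in\pi(e)$. By (A1), at most $(r+1)nN/L^3$ edges violate the first condition. At most $\sum_\alpha d(\alpha)/L^3\leq2^r|E|/L^3$ edges violate the second. By (A3), both numbers are $O(|\cX|/L)$.

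Let $e\in E'$ and $\alpha\in\pi(e)$. Splitting $\alpha$ into singletons does not increase the product which $\pi(e)$ maximises. Hence $d(\alpha)/(KN)\geq(KL^3)^{-r}$, and so $b(\alpha)\geq N/L^{O(1)}$.

If $\sigma=\{\alpha\}$, then \eqref{eq:blocks} reads $m(\sigma)\leq b(\alpha)$. This follows from the definition of $b(\alpha)$ if $\alpha$ is a vertex set, and from (A2) if it is a colour. Now let $|\sigma|\geq2$. If $\sigma$ contains a colour, then $m(\sigma)\leq L$ by (A2). As $p\,b(\alpha)\geq L^{-O(1)}$ for all $\alpha\in\sigma$, the left-hand side of \eqref{eq:blocks} is at most $L^{O(1)}/n\leq\eta$. Otherwise $\sigma\subseteq\pi(e)$. Merging the members of $\sigma$ does not increase the product either, so
\[
m(\sigma)\leq d\Big(\bigcup_{\alpha\in\sigma}\alpha\Big)\leq KN\prod_{\alpha\in\sigma}\frac{d(\alpha)}{KN}\leq KN\prod_{\alpha\in\sigma}\frac{L^3b(\alpha)}{KN}.
\]
Since $pN=L^{-4}$, the left-hand side of \eqref{eq:blocks} is at most $(K/L^4)(L^7/K)^{|\sigma|}\leq L^{10}/K=\eta$.
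\end{proof}

We shall select a random set of carriers and rearrange their blocks into new edges. A \emph{slot} is a pair consisting of a carrier and a block that it carries. A \emph{copy} of $e\in E'$ is a pair $(e,\varphi)$, where $\varphi$ assigns to each $\alpha\in\pi^+(e)$ a carrier of $\alpha$ and these carriers are distinct. The copy \emph{uses} the carriers $\varphi(\alpha)$ and the slots $(\varphi(\alpha),\alpha)$.

Select every carrier with probability $p$, and mark every copy of every $e\in E'$ with probability
\[
w(e)=\frac{Dp}{\prod_{\alpha\in\pi^+(e)}\big(p\,b(\alpha)\big)},
\]
making all choices independently. Note that $w(e)\leq D\eta\leq1$ by \eqref{eq:blocks} with $\sigma=\pi^+(e)$. A copy is \emph{present} if it is marked and all its carriers are selected.

\begin{claim}\label{cl:copies}
Let $\cY$ be a largest set of present copies no two of which use the same slot. Then $\EE|\cY|\geq p|E|-O(p|\cX|/L)$.
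\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:copies}]
An edge $e\in E'$ has at least $\prod_\alpha(b(\alpha)-r)$ copies, each present with probability $Dp/\prod_\alpha b(\alpha)$, where $\alpha$ ranges over $\pi^+(e)$. By the lower bound on $b(\alpha)$, the expected number of present copies is at least $(1-L^{-2})Dp|E'|$.

Let $\cP$ be a set of carriers, let $S$ be a nonempty set of slots on these carriers, and condition on all of $\cP$ being selected. Consider the copies whose set of slots on $\cP$ is exactly $S$. If there are any, then the blocks of $S$ form a set $\sigma$ of size $|S|$. The expected number of such copies that are present is at most
\begin{equation}\label{eq:cond}
\sum_{e\in E':\,\sigma\subseteq\pi^+(e)}w(e)\prod_{\alpha\in\pi^+(e)\setminus\sigma}\big(p\,b(\alpha)\big)
=\frac{Dp\,m(\sigma)}{\prod_{\alpha\in\sigma}\big(p\,b(\alpha)\big)}\leq
\begin{cases}D&\text{if }|S|=1,\\ D\eta&\text{if }|S|\geq2.\end{cases}
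\end{equation}

Say that two copies \emph{overlap} if they have at least two carriers in common. Fix a copy $y$, apply \eqref{eq:cond} to the set $\cP$ of its carriers, and sum over all $S$ with $|S|\geq 2$ that have at most one slot on each carrier. This gives
\begin{equation}\label{eq:overlap}
\EE\big[\text{number of other present copies overlapping }y\bigm| y\text{ present}\big]\leq(rL+1)^{r+1}D\eta=O(L^{-3}).
\end{equation}

Next, let $s$ be a slot of $y$, and let $Z$ count the present copies that use $s$ and do not overlap $y$. These copies share only the carrier of $s$ with $y$. So, for the distribution of $Z$, conditioning on $y$ being present is the same as conditioning on that carrier being selected. Under this conditioning $\EE Z\leq D$ by \eqref{eq:cond}. Moreover, two of the copies in question are present independently unless they overlap each other. Applying \eqref{eq:overlap} to each of them yields
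\[
\operatorname{Var}Z\leq\big(1+O(L^{-3})\big)\EE Z\leq2D.
\]
By Chebyshev's inequality, $Z>(1+L^{-2})D$ has conditional probability at most $2L^4/D=O(L^{-3})$.

Put $\Delta=(1+L^{-2})D+1$. Discard every present copy which overlaps another present copy, or which has a slot used by more than $\Delta$ present copies. We have shown that a copy, given that it is present, is discarded with probability $O(L^{-3})$. So the expected number of remaining copies is at least $(1-O(L^{-2}))Dp|E'|$.

The slot sets of the remaining copies form a linear hypergraph of maximum degree at most $\Delta$. We make it $(r+1)$-uniform by adding new vertices of degree one. Since $D^{-1/(r+1)}=L^{-3}$ and $\log^4D=o(L)$, Theorem~\ref{thm:MR} partitions it into $(1+O(L^{-2}))D$ matchings. The largest of these has at most $|\cY|$ edges. Hence $\EE|\cY|\geq(1-O(L^{-2}))p|E'|$, and the claim follows from (A3) and Claim~\ref{cl:blocks}.
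\end{proof}

Two distinct selected carriers \emph{clash} if they are switchings with a common vertex, or dummy carriers of the same colour. Remove from $\cY$ every copy which uses a carrier involved in a clash. By (A2), a switching shares a vertex with at most $rL\cdot LN$ others, and it is used by at most $rL$ copies in $\cY$. Each of the $N^2$ dummy carriers is used by at most one copy in $\cY$. Using $N^2\leq nN\leq2L^2|\cX|$, we see that the expected number of removed copies is at most
\[
r^2L^3Np^2|\cX|+N^3p^2=O(p|\cX|/L).
\]

The edges of any two surviving copies are disjoint. Indeed, if they had a common vertex $v$, then the copies would use slots $(X,\alpha)$ and $(X',\alpha')$ with $v\in\alpha\cap\alpha'$. As $X$ and $X'$ do not clash, $X=X'$. As the blocks carried by $X$ are disjoint, $\alpha=\alpha'$. This contradicts the choice of $\cY$. The same argument with dummy carriers shows that the two edges have different colours. Thus the surviving copies give a rainbow matching $Y$ with
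\[
\EE|Y|\geq p|E|-O(p|\cX|/L).
\]
Every vertex of $Y$ lies in a selected switching. So $|M(Y)|$ is at most the sum of $|M(X)|\leq|X|-1$ over all selected $X\in\cX$, and therefore
\[
\EE|M(Y)|\leq p|E|-p|\cX|.
\]
For large $n$ some outcome satisfies $|M(Y)|<|Y|$, and then $Y$ is the required switching.
\end{proof}

It remains to deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\rho\in(0,1)$ with $(1-\rho)^r\big(\frac{r+1}3+\delta\big)>\frac{r+1}3+\frac\delta2$, and put $\gamma=\rho^r/(2r)$. As in~\cite{MPS}, place every vertex in a set $R$ independently with probability $\rho$. The edges of one colour are disjoint. So, by Chernoff's inequality and a union bound over the colours, we can fix $R$ such that every colour has at least $\rho^rn/2$ edges inside $R$ and at least $\big(\frac{r+1}3+\frac\delta2\big)n$ edges disjoint from $R$.

Let $M$ be a largest rainbow matching disjoint from $R$, and let $N$ be the number of colours that it misses. Suppose that $N\geq\gamma n$, and let $L=\lceil\log^2n\rceil$. For each missing colour, apply Lemma~\ref{lem:local} with $\varepsilon=\delta/4$ repeatedly to its edges disjoint from $R$, each time deleting the switching found. These switchings have size at most $C\log n\leq L$, and we can continue as long as at most $\delta n/4$ edges have been deleted. Hence we obtain $\lceil n/L^2\rceil$ disjoint switchings in every missing colour. Lemma~\ref{lem:main}, applied in the $r$-graph of edges disjoint from $R$, gives a rainbow switching $Y$ in the missing colours. Then $(M\setminus M(Y))\cup Y$ contradicts the choice of $M$.

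Thus $N<\gamma n$. An edge meets at most $r$ edges of any one colour, and $rN<\rho^rn/2$. We can therefore greedily choose disjoint edges inside $R$, one of each missing colour, and add them to $M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:constr}}\label{sec:constr}

Both constructions repeat a small number of matchings many times, so that a rainbow matching can take only a limited number of edges from each. Adding a private vertex to every edge raises the uniformity by one and does not affect which edges meet. Hence it is enough to work with partite hypergraphs of uniformity at most $r$. Part (ii) rests on the following lemma.

\begin{lemma}\label{lem:planes}
Let $0<\varepsilon\leq1$, $a\in\{1,2\}$ and $j=2a+2$. Let $q$ be a prime which is large in terms of $\varepsilon$, and let $t$ be large in terms of $q$ and $\varepsilon$. Then some $jq$-partite $jq$-graph is the union of $q^a$ matchings of size $qt$, with the property that every matching formed by taking at most $4t/q$ edges from each of them has fewer than $(2+\varepsilon)t$ edges.
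\end{lemma}

\begin{proof}
Take $j$ \emph{layers}, each consisting of $t$ copies of the affine plane $\mathbb F_q^2$, with all $jt$ planes disjoint. Two points belong to the same part if they lie in the same layer and have the same first coordinate. A non-vertical line meets each of the $q$ parts of its layer exactly once.

For every $i\in[q^a]$ and every plane $A$, choose a uniformly random slope $\lambda_i(A)\in\mathbb F_q$. Taking all lines of slope $\lambda_i(A)$ in every plane $A$ gives $qt$ disjoint lines in each layer. In each layer, number these lines by a uniformly random bijection with $[qt]$. The edges of the matching $M_i$ are the $qt$ unions of $j$ equally numbered lines, one from each layer. All these random choices are independent.

A \emph{labelling} $f$ assigns a slope to every plane, so there are $q^{jt}$ labellings. An edge of $M_i$ \emph{agrees} with $f$ if $\lambda_i(A)=f(A)$ for each of the $j$ planes $A$ that it meets. Two lines of different slopes in one plane intersect. Hence, for every matching, there is a labelling with which all its edges agree.

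Put $\kappa=\log^2q$ and $u=\lceil\kappa jt/q\rceil$. Call $i$ \emph{rich} for $f$ if $\lambda_i(A)=f(A)$ for at least $u$ planes $A$, and \emph{poor} otherwise. For fixed $f$, the indices are rich independently, each with probability at most
\[
\binom{jt}{u}q^{-u}\leq(\mathrm e/\kappa)^u\leq \exp(-2\kappa jt/q).
\]
So the probability that some labelling has at least $q/\log q$ rich indices is at most $q^{jt}\,2^{q^a}q^{-2jt}<1$. Fix slopes for which no labelling has that many.

If $i$ is poor for $f$, then in each layer a proportion of at most $\kappa j/q$ of the lines of $M_i$ lie in planes $A$ with $\lambda_i(A)=f(A)$. Let $z=\lceil(2+\varepsilon/2)t\rceil$. It follows that $z$ edges with poor indices, specified by their indices and numbers, all agree with $f$ with probability at most $(\kappa j/q)^{jz}$. There are $q^{a+1}t=q^{j/2}t$ edges in total. Thus the probability that some labelling agrees with $z$ edges whose indices are poor for it is at most
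\[
q^{jt}\binom{q^{j/2}t}{z}\Big(\frac{\kappa j}{q}\Big)^{jz}\leq q^{jt}\big(2(\kappa j)^jq^{-j/2}\big)^z\leq q^{-\varepsilon jt/8}<1,
\]
where we used $z\geq2t$ and $2(\kappa j)^j\leq q^{\varepsilon j/20}$. Fix numberings for which this does not happen.

Now take a matching with at most $4t/q$ edges from each $M_i$, and a labelling with which it agrees. The poor indices contribute at most $z-1<(2+\varepsilon/2)t$ edges. The rich indices contribute at most $4t/\log q\leq\varepsilon t/2$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constr}]
For (i), we use the theorem of Marcus, Spielman and Srivastava~\cite{MSS} that, for every $n$, there is a cubic bipartite multigraph $B$ with $n$ vertices on each side and second largest eigenvalue at most $2\sqrt2$. Form a $3$-graph whose vertices are the edges of $B$ and whose edges are the stars of $B$. It is $3$-partite, because $B$ splits into three perfect matchings. The two sides of $B$ give two matchings of size $n$, which we repeat $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ times.

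After deleting at most one edge, a rainbow matching corresponds to an independent set of $B$ with $xn$ and $yn$ vertices on the two sides, where $x,y\leq1/2$. The expander mixing lemma gives
\[
3xy\leq2\sqrt2\,\sqrt{x(1-x)y(1-y)}.
\]
Hence $9xy\leq8(1-x)(1-y)$, that is, $8(x+y)+xy\leq8$. Also $xy\geq(x+y)/2-1/4$, because $(1/2-x)(1/2-y)\geq0$. Together these give $x+y\leq33/34$.

For (ii), choose $\varepsilon$ small in terms of $\delta$. To bound $g$, apply Lemma~\ref{lem:planes} with $a=2$, with the largest prime $q\leq r/6$, and with $t=\lceil n/q\rceil$. Shrink the $q^2$ matchings to size $n$, and repeat each at most $\lceil n/q^2\rceil\leq4t/q$ times to obtain $n$ matchings. This shows that $g(r,n)<(2+\varepsilon)\lceil n/q\rceil$.

To bound $h$, apply the lemma with $a=1$, with the largest prime $q\leq r/4$, and with $t=\lfloor n/(2+\varepsilon)\rfloor$. Repeat each matching at most $\lceil n/q\rceil\leq4t/q$ times to obtain $n$ matchings. They have no rainbow matching of size $n$, so $h(r,n)>q\lfloor n/(2+\varepsilon)\rfloor$.

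By the prime number theorem, the two primes are $(1-o(1))r/6$ and $(1-o(1))r/4$ as $r\to\infty$. Both bounds follow.
\end{proof}

\section{Concluding Remarks}

For large $r$ and much larger $n$, our results place $h(r,n)/(rn)$ between roughly $1/8$ and $1/3$, and $r\,g(r,n)/n$ between roughly $3$ and $12$. The factor $(r+1)/3$ enters the proof only through Lemma~\ref{lem:local}, and F\"urer and Yu~\cite{FY} showed that it is optimal for local search with small improvements. A better constant therefore seems to require more information about $M$ than the absence of small monochromatic switchings. Already the first case is of interest.

\begin{problem}
Does $g(3,n)/n$ converge and, if so, to which value in the interval $[3/4,\,33/34]$?
\end{problem}

\appendix
\section{}

We prove Lemma~\ref{lem:local}, following~\cite{CGM,C}. The last step is an argument of Berman and F\"urer~\cite{BF}.

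Let $t=\lceil1/\varepsilon\rceil$, $M_0=M$ and $P_0=P$. Given $M_i$ and $P_i$, let $Q_i$ be the set of edges of $P_i$ that meet at most one edge of $M_i$, and put
\[
T_i=M_i(Q_i),\qquad M_{i+1}=M_i\setminus T_i,\qquad P_{i+1}=P_i\setminus Q_i.
\]
Call $i$ \emph{regular} if intersection defines a bijection between $Q_i$ and $T_i$. If $i$ is not regular, then $Q_i$ contains a switching of size at most $2$ with respect to $M_i$. If $i$ is regular, then any switching $X\subseteq P_{i+1}$ with respect to $M_{i+1}$ extends to a switching in $P_i$ with respect to $M_i$ of size at most $(r+1)|X|$: add the partner in $Q_i$ of each edge of $T_i$ met by $X$. By considering the first index which is not regular, we may thus assume that all $i<t$ are regular. It then suffices to find, for some $i<t$, a switching in $P_i$ with respect to $M_i$ of size $O(t\log n)$.

The sets $T_i$ are disjoint, so some $i<t$ has $|Q_i|=|T_i|\leq\varepsilon n$. Put $k=|M_i|$. Equally many edges have been removed from $M$ and $P$, and $r\geq2$, so $3|P_i|\geq(r+1)k+3\varepsilon n$. Let $b$ be the number of edges of $P_i$ that meet exactly two edges of $M_i$. Every edge of $M_i$ meets at most $r$ edges of $P_i$, whence $rk\geq3|P_i|-2|Q_i|-b$. This gives $b\geq k+\varepsilon n$. View these $b$ edges as a multigraph on the vertex set $M_i$. A subgraph with more edges than vertices corresponds to a switching, so we need such a subgraph with $O(t\log n)$ edges.

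Take a minimal nonempty subgraph $H$ with $|E(H)|\geq(1+\varepsilon)|V(H)|$. By minimality, $H$ has minimum degree at least $2$, no component of $H$ is a cycle, and $H$ has no path consisting of $t$ vertices of degree $2$. Suppressing the vertices of degree $2$ gives a multigraph $H'$, possibly with loops, of minimum degree at least $3$. Each of its edges represents at most $t$ edges of $H$.

Fix a root in $H'$. Let $v_\ell$ be the number of vertices within distance $\ell$ of the root, and let $e_\ell$ be the number of edges incident with them. Summing degrees gives $2e_\ell\geq3v_\ell+(v_{\ell+1}-v_\ell)$. So $e_\ell\leq v_{\ell+1}$ implies $v_{\ell+1}\geq2v_\ell$, and therefore $e_\ell>v_{\ell+1}$ for some $\ell\leq\log_2n$. At least two of these $e_\ell$ edges lie outside a breadth-first search tree. Two such edges, together with the tree paths from their ends to the root, form a subgraph with at most $4\ell+6$ edges and more edges than vertices. Restoring the suppressed vertices gives the required subgraph of $H$. \qed

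\end{document}
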